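\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\Dee}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The converse of Sch'nol's theorem]{Entropy and the Converse of Sch'nol's Theorem\\ for Strongly Local Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider strongly local Dirichlet forms with uniform local doubling and Poincar\'e inequalities. We prove that subexponentially bounded generalized eigenfunctions characterize the spectrum for all bounded potentials if and only if the metric entropy $h$ of the space vanishes. In general, the optimal growth rate is $h/2$.

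As applications, we discuss quantum graphs, hyperbolic space and periodic operators. In particular, the Laplacian of the geometry Sol has no subexponentially bounded generalized eigenfunction at all.
\end{abstract}
\maketitle

\section*{Introduction}

The spectrum of a Schr\"odinger operator $H$ on $\RR^d$ with bounded potential can be read off from the solutions of $Hu=\lambda u$: it is the closure of the set of those $\lambda$ that admit a nontrivial solution of moderate growth. This principle has two halves. \emph{Sch'nol's theorem} \cite{Schnol,Simon81} puts every such $\lambda$ into the spectrum. Its \emph{converse} comes from the expansion in generalized eigenfunctions \cite{Berezanskii,Simon82} and supplies such a solution for spectrally almost every $\lambda$.

Boutet de Monvel, Lenz and Stollmann \cite{BLS} established the principle for strongly local Dirichlet forms. There, moderate growth means that the $L^2$-norms on intrinsic balls grow subexponentially. In their work the two halves have different hypotheses. Sch'nol's theorem needs no information on the size of the space. The converse, which rests on \cite{BS}, assumes subexponential volume growth.

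Both halves have been extended considerably. For the first we refer to \cite{Kuchment,FLW,BP} and the overview in \cite[Section 6.1]{Beckus}. Expansions are available without any bound on the volume \cite{LSS,LT}, but the eigenfunctions they produce are only controlled by weights that reflect the size of the space. Under exponential growth this is too weak for Sch'nol's theorem. The standard examples suggest that the loss might be due to the method: on hyperbolic spaces and regular trees, the spherical functions belonging to the interior of the spectrum have norms of order $\sqrt r$ on balls of radius $r$. To our knowledge it has been open on which spaces the principle holds.

The main objective of this paper is to settle this question for spaces with uniform local doubling and Poincar\'e inequalities. These include all complete manifolds with Ricci curvature bounded below and all quantum graphs of bounded geometry. The relevant quantity is the \emph{entropy}
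$$
h=\limsup_{r\to\infty}\frac1r\log N(r),
$$
where $N(r)$ is the largest number of points with mutual distance at least $1$ in the ball of radius $r$ around a fixed point. We show that \emph{the principle holds for all bounded potentials if and only if $h=0$}. More precisely, the optimal exponential growth rate in the converse of Sch'nol's theorem is exactly $h/2$ on every such space; this is Corollary \ref{Main} below. The upper bound is a variant of known expansion theorems. The new part is the lower bound, Theorem \ref{Lower}: for each $g<h/2$ there are a bounded potential and an open interval meeting the spectrum in which \emph{every} solution, at \emph{every} energy, grows at rate at least $g$.

Two features of the problem shape the proof. We must control all solutions, although the solution space is typically infinite dimensional. And we have no symmetry, no separation of variables and no unique continuation at our disposal. We start from a single potential well and repeatedly split each eigenvalue by coupling it to exponentially many remote wells with equally spaced energies. A level coupled to such a ladder is the model of Bixon and Jortner \cite{BJ}. The reduction to interacting wells is in the spirit of Helffer and Sj\"ostrand \cite{HS}, and tunneling on infinitely many scales appears in \cite{JMS}. The difficulty is to arrange, in an arbitrary geometry, that the remote wells interact much more strongly with the first well than with each other, and that no cancellation destroys this interaction. That slow transport goes along with large eigenfunctions is known from the work of Kiselev and Last \cite{KL}.

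The potentials needed on a general space are large, and the statement concerns one interval of energies. In particular geometries more is true. On hyperbolic space, arbitrarily small potentials destroy the principle. On the homogeneous manifold Sol it fails for the Laplacian itself, at all energies. In contrast, for periodic operators over hyperbolic groups it holds in its strongest form, without passing to a closure. These results are given in Section \ref{Applications}.

\section{Setting and basic estimates}

\subsection*{Dirichlet forms and the intrinsic metric}
Let $X$ be a locally compact separable metric space and $m$ a Radon measure of full support. Let $\ee$ be a strongly local regular Dirichlet form on $L^2(X,m)$ with domain $\Dee$, generator $H_0$ and energy measure $\Gamma$; see \cite{FOT,BLS}. All energies and potentials will be real, so it suffices to consider real functions. The intrinsic metric is
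$$
\rho(x,y)=\sup\{u(x)-u(y): u\in\Dee_{\rm loc}\cap C(X),\ d\Gamma(u)\le dm\},
$$
and $B(x,r)$ denotes its closed balls. We fix $x_0\in X$ and write $|x|=\rho(x_0,x)$ and $\|u\|_A=\|\chi_Au\|$. The following two assumptions are in force throughout.

\begin{assumption}\label{A0}
The function $\rho$ is a metric inducing the topology of $X$, and all its closed balls are compact.
\end{assumption}

Then any two points are joined by a geodesic \cite{Sturm95}. Moreover, the distance $\rho_A$ from a set $A$ belongs to $\Dee_{\rm loc}$ with $d\Gamma(\rho_A)\le dm$, see \cite[Appendix]{BLS}.

\begin{assumption}\label{A1}
There is a constant $C$ such that for all $B=B(x,r)$ with $r\le1$ and all $u\in\Dee_{\rm loc}$, with mean $u_B$ over $B$,
$$
m(B(x,2r))\le Cm(B),\qquad \int_B|u-u_B|^2dm\le Cr^2\int_{B(x,2r)}d\Gamma(u).
$$
\end{assumption}

\subsection*{Generalized eigenfunctions and their growth}
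For bounded measurable $V$ put $\ee_V(u,v)=\ee(u,v)+(Vu\mid v)$ and $\ee_V(u)=\ee_V(u,u)$. We call $u\in\Dee_{\rm loc}$ a solution of $(H_0+V)u=f$ if $\ee_V(u,v)=(f\mid v)$ for all compactly supported $v\in\Dee$; solutions on open sets are defined accordingly. A \emph{generalized eigenfunction} of $H=H_0+V$ is a nonzero solution of $Hu=\lambda u$. With $L^2_\alpha=L^2(X,e^{-2\alpha|x|}m)$, its \emph{growth rate} is
$$
\gr(u)=\inf\{\alpha>0:u\in L^2_\alpha\}
=\max\Big\{0,\ \limsup_{r\to\infty}\frac1r\log\|u\|_{B(x_0,r)}\Big\}.
$$
Thus $u$ is subexponentially bounded exactly if $\gr(u)=0$. Sch'nol's theorem \cite[Theorem 4.4]{BLS} says that in this case $\lambda\in\sigma(H)$.

For a solution of $(H_0+V)u=f$ and a compactly supported Lipschitz function $\eta$ of a distance function, the Leibniz rule gives
\begin{equation}\label{cacc}
\ee_V(\eta u)=(f\mid\eta^2u)+\int u^2\,d\Gamma(\eta).
\end{equation}
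Consequently, if solutions and their right hand sides converge weakly in $L^2_{\rm loc}$, the limit is again a solution.

\subsection*{Harnack and Agmon estimates}
We need two sets of standard facts. Their proofs are recalled in the Appendix.

\begin{prop}\label{Local}
There is $C_0\ge1$ with the following properties.
\begin{itemize}
\item[(a)] We have $m(B(y,r))\le e^{C_0(1+r+\rho(x,y))}m(B(x,1))$. A $1$-separated subset of a ball of radius $r$ has at most $e^{C_0(1+r)}$ points.
\item[(b)] Let $\kappa\ge1$. Suppose that $u\ge0$ solves $(H_0+V)u=0$, with $|V|\le3\kappa^2$, on the open $1$-neighborhood of a path of length $\ell$ from $x$ to $y$. Then $u$ is continuous there and $u(x)\le e^{C_0\kappa(1+\ell)}u(y)$.
\item[(c)] Let $V$ be bounded and $I$ a bounded interval. The Hilbert--Schmidt norm of $\chi_{B(x,1)}\chi_I(H_0+V)$ is bounded uniformly in $x$. Bounded potentials of compact support are relatively compact. The semigroup of $H_0+V$ is positivity improving.
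\end{itemize}
\end{prop}

By (a), the entropy $h$ defined in the Introduction is finite.

\begin{prop}\label{Agmon}
Let $V$ be bounded, $K=H_0+V\ge\beta^2$ and $0<\alpha<\beta$.
\begin{itemize}
\item[(a)] $\|\chi_AK^{-1}\chi_{A'}\|\le(\beta^2-\alpha^2)^{-1}e^{-\alpha\rho(A,A')}$ for Borel sets $A,A'$.
\item[(b)] $K^{-1}$ extends to a bounded operator on $L^2_\alpha$. For $f\in L^2_\alpha$, the function $K^{-1}f$ is the only solution of $Ku=f$ in $L^2_\alpha$.
\end{itemize}
\end{prop}

\section{An expansion type result}

We begin with the upper bound. The argument is the usual Hilbert--Schmidt method of \cite{Berezanskii,BS,LT}, applied to one unit ball at a time.

\begin{theorem}\label{Upper}
Let $V$ be bounded and $H=H_0+V$. For spectrally almost every $\lambda$ there is a generalized eigenfunction $u$ with $\gr(u)\le h/2$.
\end{theorem}

\begin{proof}
Let $I$ be a bounded interval, $\varphi$ a vector in the range of $\chi_I(H)$, and $\nu$ its spectral measure. For an orthonormal basis $(f_j)$ of $L^2(\nu)$, the vectors $\varphi_j=f_j(H)\varphi$ are orthonormal. By Proposition \ref{Local}(c),
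$$
\sum_j\big(\|\varphi_j\|_B^2+\|H\varphi_j\|_B^2\big)\le C
$$
uniformly over unit balls $B$. By \eqref{cacc}, the series $u_\lambda=\sum_jf_j(\lambda)\varphi_j$ converges in $L^2(\nu;\Dee)$ after multiplication with any cut-off function. It satisfies $\int\|u_\lambda\|_B^2\,d\nu\le C$. Summing over a maximal $1$-separated set $Y\subset X$ we get
$$
\int\|u_\lambda\|_{L^2_\alpha}^2\,d\nu\le C_\alpha\sum_{y\in Y}e^{-2\alpha|y|}<\infty\qquad(\alpha>h/2).
$$
Hence $\gr(u_\lambda)\le h/2$ almost everywhere.

For $f\in L^2(\nu)$ we have $\int f(\lambda)u_\lambda\,d\nu=f(H)\varphi$. Therefore
$$
\int f(\lambda)\big(\ee_V(u_\lambda,v)-\lambda(u_\lambda\mid v)\big)\,d\nu=0
$$
for compactly supported $v\in\Dee$. By separability, $Hu_\lambda=\lambda u_\lambda$ almost everywhere. Taking for $f$ the characteristic function of $\{\lambda:u_\lambda=0\}$ shows that this set is $\nu$-null.
\end{proof}

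\section{A resonance type construction}

In this section we derive a lower bound for the growth of eigenfunctions from the existence of a certain family of points. We fix a bounded potential $V_0$ such that
$$
K=H_0+V_0\ge1+\beta^2\quad\mbox{for some }\beta\ge1 .
$$
For $|\lambda|\le1$ and $z,w\in X$ put
$$
G_\lambda=(K-\lambda)^{-1},\quad B_z=B(z,1),\quad \one_z=m(B_z)^{-1/2}\chi_{B_z},\quad
T_\lambda(z,w)=(G_\lambda\one_z\mid\one_w).
$$
Let $\mu(z)$ be the infimum of $\ee_{V_0}(u)$ over all unit vectors $u\in\Dee$ vanishing outside $B_z$. The test function $(1-\rho(z,\cdot))_+$ shows that $\mu$ is bounded.

\begin{definition}\label{Star}
Let $g>0$, $r_k\uparrow\infty$ and $\delta_k=e^{-4gr_k}$. A sequence of disjoint finite sets $Z_k\subset X\setminus\{x_0\}$ is a \emph{$g$-star} for $K$ if the points of $\{x_0\}\cup\bigcup_kZ_k$ have mutual distance at least $4$ and, for some $L$ and all $|\lambda|\le1$,
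\begin{itemize}
\item[(S1)] $\#Z_k\ge e^{2gr_k}$, and $r_k\le|z|\le r_k+1$ for $z\in Z_k$;
\item[(S2)] $e^{-Lr_k}\le T_\lambda(x_0,z)\le\delta_k$ for $z\in Z_k$;
\item[(S3)] $T_\lambda(z,w)\le\delta_kT_\lambda(x_0,w)$ for $z\in Z_k$, $w\in Z_l$, $l\ge k$, $w\ne z$.
\end{itemize}
\end{definition}

\begin{theorem}\label{Abstract}
Suppose that $K$ has a $g$-star. Then there is a potential $U$ with $0\le U\le1+\sup\mu$ and an open interval meeting $\sigma(K-U)$ such that every generalized eigenfunction $u$ of $K-U$ with energy in this interval satisfies $\gr(u)\ge\min\{g,\beta\}$.
\end{theorem}

The proof comes at the end of the section. It needs two lemmas and an induction step.

\begin{lemma}\label{Well}
There are $\omega\in(0,\frac12]$ and $C\ge1$ with the following property. For every $z\in X$ and $e\in[-1,1]$ there is $v\in[1,1+\mu(z)]$ such that $K-v\chi_{B_z}$ has the simple lowest eigenvalue $e$ and no other spectrum below $e+3\omega$. The normalized positive ground state $\varphi$ satisfies $C^{-1}\one_z\le\varphi\le C\one_z$ on $B_z$.
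\end{lemma}

\begin{proof}
Write $B=B_z$. The bottom of the spectrum of $K-v\chi_B$ is continuous in $v\ge0$ and lies between $2-v$ and $\mu(z)-v$. So it equals $e$ for some $v$ in the stated range. The essential spectrum lies in $[2,\infty)$, so $e$ is a simple eigenvalue with a positive eigenfunction $\varphi$. From $e\ge2-v\|\varphi\|_B^2$ we get $1/v\le\|\varphi\|_B^2\le1$. By Proposition \ref{Local}(b), $\varphi$ is comparable to $m(B)^{-1/2}$ on $B(z,2)$, uniformly in $z$ and $e$.

Let $Q\ge0$ be the form of $K-v\chi_B-e$. For $u\in\Dee\cap C_c(X)$ the Leibniz rule gives $Q(u)=\int\varphi^2d\Gamma(u/\varphi)$. The Poincar\'e inequality then yields
$$
Q(u)\ge c\min_{s\in\RR}\|u-s\varphi\|_B^2,
$$
and this extends to $u\in\Dee$ by density. For the minimizing $s$ we also have
$$
Q(u)=Q(u-s\varphi)\ge\|u-s\varphi\|^2-v\|u-s\varphi\|_B^2 .
$$
Hence $(1+v/c)Q(u)\ge\|u\|^2$ for $u\perp\varphi$.
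\end{proof}

We call $U_z=v\chi_{B_z}$ the \emph{well at $z$ with energy $e_z=e$} and denote its ground state by $\varphi_z$. We put $J=[-\omega,\omega]$.

\begin{lemma}\label{Green}
{\rm(a)} There is $C_*\ge1$ such that for $|\lambda|\le1$, $\rho(z,w)\ge4$ and $0\le f\in L^2(B_z)$,
$$
C_*^{-1}T_\lambda(z,w)(f\mid\one_z)\one_w\le G_\lambda f\le C_*T_\lambda(z,w)(f\mid\one_z)\one_w\quad\mbox{on }B_w .
$$
{\rm(b)} For $z\in Z_k$, the function $\lambda\mapsto\log T_\lambda(x_0,z)$ is $2Lr_k$-Lipschitz on $J$.
\end{lemma}

\begin{proof}
(a) By Proposition \ref{Local}(b), $G_\lambda f$ is comparable on $B_w$ to its mean $(G_\lambda f\mid\one_w)\one_w=(f\mid G_\lambda\one_w)\one_w$. For the same reason, $G_\lambda\one_w$ is comparable on $B_z$ to $T_\lambda(z,w)\one_z$.

(b) Since $T_\lambda(x_0,z)=\int_0^\infty e^{\lambda t}(e^{-tK}\one_{x_0}\mid\one_z)\,dt$ has a nonnegative integrand, its logarithm is increasing and convex in $\lambda$. By (S2) it takes values in $[-Lr_k,0]$ on $[-1,1]$.
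\end{proof}

The following functional serves to exclude cancellations. It measures whether a source $f\in L^2(X)$ is dominated by a positive contribution at $x_0$:
$$
\Lambda(f)=C_*^{-1}(f_+\mid\one_{x_0})-C_*(f_-\mid\one_{x_0})-C_*\sum_k\delta_k\sum_{z\in Z_k}\|f\|_{B_z}.
$$
Suppose that $f$ is supported in $B_{x_0}$ and the balls $B_z$ with $z\in Z_1\cup\dots\cup Z_{l-1}$. Then Lemma \ref{Green}(a) and (S3) give
\begin{equation}\label{positive}
G_\lambda f\ge\Lambda(f)\,T_\lambda(x_0,w)\,\one_w\quad\mbox{on }B_w,\qquad w\in Z_l .
\end{equation}

A \emph{configuration} is the sum $U$ of the well at $x_0$ with energy $0$ and finitely many wells at distinct points of the star. The spectrum of $K-U$ below $2$ is discrete. We call $U$ \emph{good} if
\begin{itemize}
\item $\sigma(K-U)\cap J$ is a nonempty subset of $(-\omega,\omega)$, and
\item each eigenfunction $\psi$ with eigenvalue in $J$ satisfies $\Lambda(U\psi)>0$ or $\Lambda(-U\psi)>0$.
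\end{itemize}
These eigenvalues are then simple. Otherwise some eigenfunction would be orthogonal to $\one_{x_0}$, which forces $\Lambda(\pm U\psi)\le0$. By Lemma \ref{Well}, the single well at $x_0$ is good.

\begin{prop}\label{Step}
Let $U'$ be good and $g'<g$. For every sufficiently large $l$ there is a sum $U''$ of wells at points of $Z_l$ such that $U'+U''$ is good, and every eigenfunction $\psi$ of $K-U'-U''$ with eigenvalue in $J$ satisfies
$$
\|\psi\|_{\supp U''}\ge e^{g'r_l}\|\psi\|_{\supp U'} .
$$
\end{prop}

\begin{proof}
Write $r=r_l$ and $\delta=\delta_l$. Constants $c,C>0$ may depend on $U'$ but not on $l$, and $o(1)$ refers to $l\to\infty$. Let $E_1,\dots,E_q$ be the eigenvalues of $K-U'$ in $J$, with normalized eigenfunctions $\psi_i$ such that $\Lambda(U'\psi_i)>0$.

\emph{Step 1: The new wells.} By (S2) and the pigeonhole principle there are numbers $t_1,\dots,t_q\le\delta$ and at least $(Lr+1)^{-q}e^{2gr}$ points $z\in Z_l$ with
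\begin{equation}\label{pigeon}
t_i/3\le T_{E_i}(x_0,z)\le t_i\qquad(i=1,\dots,q).
\end{equation}
We select $q(2n+1)$ of them, where $cr^{-q}e^{2gr}\le n\le e^{2gr}$. At these points we place wells whose energies form the $q$ ladders
$$
E_i+js_i\quad(|j|\le n),\qquad s_i=t_ir/\sqrt n .
$$
Let $U''$ be their sum. Below, $z$ ranges over the selected points. Note that
\begin{equation}\label{small}
\delta n^{3/2}\le e^{-gr},\qquad ns_i=t_ir\sqrt n\le re^{-3gr}.
\end{equation}
In particular all $e_z$ lie in $J$, and different ladders have distance at least $c$. Since $\|U''\psi_1\|\to0$, the operator $K-U'-U''$ has spectrum in $J$.

\emph{Step 2: The equations for an eigenfunction.} Let $\psi$ be an eigenfunction of $K-U'-U''$ with eigenvalue $\lambda\in J$. Let $E=E_i$ be an eigenvalue nearest to $\lambda$ among $E_1,\dots,E_q$. Put
$$
G=G_\lambda,\qquad T_z=T_\lambda(x_0,z),\qquad x_z=\|\psi\|_{B_z},\qquad S=\sum_zx_z .
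$$
We have $\psi=G(U'+U'')\psi$. The function $p=GU''\psi$ therefore satisfies
$$
(K-U'-\lambda)(\psi-p)=U'p .
$$
By Lemma \ref{Green}(a), (S2) and (S3), we have $\|p\|_{\supp U'}\le C\sum_zT_zx_z\le C\delta S$. The spectrum of $K-U'$ other than $E$ has distance at least $c$ from $\lambda$. So, with $a=(\psi-p\mid\psi_i)$,
\begin{equation}\label{core}
\|\psi-a\psi_i\|_{\supp U'}\le C\delta S,\qquad
(E-\lambda)a=\sum_z(U_z\psi\mid GU'\psi_i).
\end{equation}
From \eqref{positive} and Lemma \ref{Green}(a) we get
\begin{equation}\label{tail}
cT_z\one_z\le GU'\psi_i\le CT_z\one_z\quad\mbox{on }B_z .
\end{equation}
Thus \eqref{core} implies
\begin{equation}\label{first}
|E-\lambda|\,|a|\le C\sum_zT_zx_z .
\end{equation}

Likewise, $p_z=G(U'+U''-U_z)\psi$ satisfies $(K-U_z-\lambda)(\psi-p_z)=U_zp_z$. By Lemma \ref{Well}, the spectrum of $K-U_z$ other than $e_z$ has distance at least $\omega$ from $\lambda$. So, with $b_z=(\psi-p_z\mid\varphi_z)$,
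\begin{equation}\label{leaf}
\|\psi-b_z\varphi_z\|_{B_z}\le C\|p_z\|_{B_z},\qquad(e_z-\lambda)b_z=(U_zp_z\mid\varphi_z).
\end{equation}
In the definition of $p_z$ we use \eqref{core} for the old wells and (S3) for the new ones. Together with Lemma \ref{Green}(a) this gives the pointwise bound
\begin{equation}\label{incident}
|p_z-aGU'\psi_i|\le C\delta S\,T_z\one_z\quad\mbox{on }B_z .
\end{equation}
Hence $\|p_z\|_{B_z}\le CT_z(|a|+\delta S)$, and \eqref{leaf} yields
\begin{equation}\label{second}
|e_z-\lambda|\,x_z\le CT_z(|a|+\delta S).
\end{equation}
Observe that $a=S=0$ is impossible. By \eqref{core} it would give $(U'+U'')\psi=0$ and so $\psi=0$.

\emph{Step 3: The eigenvalue is close to $E$.} Suppose that $|\lambda-E|\ge1/r$. By \eqref{small}, all $z$ satisfy $|e_z-\lambda|\ge1/(2r)$. Then \eqref{first} and \eqref{second} give
$$
|a|\le Cr\delta S,\qquad S\le Crn\delta(|a|+\delta S).
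$$
For large $l$ this forces $a=S=0$. Hence $|\lambda-E|<1/r$, and in particular $\lambda\in(-\omega,\omega)$. Write $t=t_i$ and $s=s_i$. By \eqref{pigeon} and Lemma \ref{Green}(b), we now have $ct\le T_z\le Ct$ for all $z$.

\emph{Step 4: The new configuration is good.} If $|e_z-\lambda|\ge s/2$, then \eqref{second} gives
$$
x_z\le C\sqrt n\,(|a|+\delta S).
$$
At most one $z$, say $z_*$, has $|e_z-\lambda|<s/2$. If it exists, it belongs to the ladder around $E$, so $|E-\lambda|\le2tr\sqrt n$. By \eqref{tail}, \eqref{leaf} and Lemma \ref{Well}, its term in the sum in \eqref{core} has modulus at least $ct|b_{z_*}|-Ct\|p_{z_*}\|_{B_{z_*}}$. Solving \eqref{core} for this term, we find
$$
x_{z_*}\le C\Big(r\sqrt n\,|a|+\sum_{z\ne z_*}x_z+t(|a|+\delta S)\Big).
$$
In either case $S\le Cn^{3/2}(|a|+\delta S)$. By \eqref{small} we conclude that $a\ne0$ and $\delta S=o(|a|)$.

We normalize $\psi$ by $a=1$. Then $\|\psi-\psi_i\|_{\supp U'}=o(1)$, and so
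$$
\Lambda((U'+U'')\psi)\ge\Lambda(U'\psi_i)-o(1)-C\delta S>0 .
$$
This shows that $U'+U''$ is good. Moreover $\|\psi\|_{\supp U'}\le C$, and \eqref{tail} and \eqref{incident} give
\begin{equation}\label{sign}
ct\one_z\le p_z\le Ct\one_z\quad\mbox{on }B_z .
\end{equation}

\emph{Step 5: One of the new wells is resonant.} Suppose that $|e_z-\lambda|>s$ for all $z$. Then $\lambda$ lies outside the ladder around $E$, so $|E-\lambda|>ns=tr\sqrt n$. On the other hand, \eqref{first} and \eqref{second} give
$$
|E-\lambda|\le Ct^2\sum_z\frac1{|e_z-\lambda|}\le Ct^2\Big(\frac{\log n}s+n\Big)\le Ct\sqrt n,
$$
because $\log n\le2gr$ and $t\sqrt n\le1$. This is a contradiction for large $r$.

Hence $|e_z-\lambda|\le s$ for some $z$. By \eqref{leaf}, \eqref{sign} and Lemma \ref{Well}, we have $|b_z|\ge ct/s$ for this $z$. Therefore
$$
x_z\ge c\sqrt n/r-Ct\ge cr^{-1-q/2}e^{gr}.
$$
Since $\|\psi\|_{\supp U'}\le C$, the assertion follows.
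\end{proof}

\begin{proof}[Proof of Theorem \ref{Abstract}]
Let $U_0$ be the well at $x_0$ with energy $0$, and $\varphi$ its ground state. We construct good configurations $U_k$ inductively. Given $U_k$, choose $\eta_k\in(0,1]$ so small that, for $\lambda\in J$, the interval $(\lambda-\eta_k,\lambda+\eta_k)$ contains at most one point of $\sigma(K-U_k)$, and none outside $J$. Then obtain $U_{k+1}$ from Proposition \ref{Step} with $g'=g-1/(k+1)$. Denote the radius used for $U_k$ by $R_k$, with $R_0=1$. We take $R_{k+1}$ so large that
\begin{equation}\label{sparse}
R_{k+1}\ge(k+2)(R_k+|\log\eta_k|),\qquad\|(U_{k+1}-U_k)\varphi\|\le2^{-k-2}\omega .
\end{equation}
Let $U=\lim U_k$. The wells are disjoint, so $0\le U\le1+\sup\mu$. Since $\|(K-U)\varphi\|\le\omega/2$, the spectrum of $K-U$ meets $(-\omega,\omega)$.

Now let $u$ be a generalized eigenfunction of $K-U$ with energy $\lambda\in J$ and $\gr(u)<\beta$. We have to show that $\gr(u)\ge g$. Choose $\gr(u)<\alpha<\alpha'<\beta$. Since $K-\lambda\ge\beta^2$, Proposition \ref{Agmon}(b) gives $u=G_\lambda Uu$. In particular $Uu\ne0$. Put $w_k=G_\lambda(U-U_k)u$ and $D_k=B(x_0,R_k+2)$. As $G_\lambda$ is bounded on $L^2_{\alpha'}$,
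$$
\|w_k\|_{D_k}\le Ce^{\beta R_k}\|(U-U_k)u\|_{L^2_{\alpha'}}\le Ce^{\beta R_k-(\alpha'-\alpha)R_{k+1}}\|u\|_{L^2_\alpha}.
$$
The function $u-w_k=G_\lambda U_ku$ lies in the domain of $K$ and satisfies
$$
(K-U_k-\lambda)(u-w_k)=U_kw_k .
$$
Let $\psi$ be its spectral projection onto $(\lambda-\eta_k,\lambda+\eta_k)$. Then $\psi$ is zero or an eigenfunction of $K-U_k$ with eigenvalue in $J$, and
$$
\varepsilon_k:=\|u-\psi\|_{D_k}\le C\eta_k^{-1}\|w_k\|_{D_k}.
$$
By \eqref{sparse}, $\varepsilon_k\to0$. Proposition \ref{Step} now yields
$$
\|u\|_{D_k}\ge e^{(g-1/k)R_k}\big(\|u\|_{\supp U_{k-1}}-\varepsilon_k\big)-\varepsilon_k .
$$
The norms $\|u\|_{\supp U_{k-1}}$ increase and are eventually positive. Hence $\gr(u)\ge g$.
\end{proof}

\section{The optimal growth rate}

We now show that every space of positive entropy carries an operator with a star. This gives our main result.

\begin{theorem}\label{Lower}
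Let $0<g<h/2$. There are a bounded potential $V\ge0$ and an open interval $I$ meeting $\sigma(H_0+V)$ such that every generalized eigenfunction $u$ of $H_0+V$ with energy in $I$ satisfies $\gr(u)\ge g$.
\end{theorem}

The star will consist of the endpoints of many geodesics issuing from $x_0$. We first select them in such a way that no endpoint comes close to any of the geodesics, once their final pieces have been removed.

\begin{lemma}\label{Skeleton}
Let $0<g<h/2$ and $M\ge1$. For all sufficiently small $\varepsilon>0$ there are radii $r_k\uparrow\infty$, sets $Z_k$ satisfying {\rm(S1)}, and a union $\Sigma$ of geodesics issuing from $x_0$, such that the following holds for $z\in Z_k$.
\begin{itemize}
\item[(i)] $\rho(z,\Sigma)\ge\varepsilon r_k$, and the initial piece of length $(1-\varepsilon)r_k$ of some geodesic from $x_0$ to $z$ lies in $\Sigma$.
\item[(ii)] $\rho(z,w)\ge M\varepsilon r_k$ for every other point $w$ of $Z_1\cup\dots\cup Z_k$.
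\end{itemize}
\end{lemma}

\begin{proof}
Since $h>0$, there are integers $n_j\to\infty$ and $1$-separated sets $Y_j\subset\{n_j\le|y|<n_j+1\}$ with $n_j^{-1}\log\#Y_j\to h$. We call any such sequence \emph{rich}. For each $y\in Y_j$ fix a geodesic $c_y$ from $x_0$ to $y$, parametrized by arc length.

Given $\ell$, the geodesics of length $\ell$ issuing from $x_0$ form a compact set in the uniform metric. By the pigeonhole principle, we can therefore pass to a subsequence and to subsets of fixed positive proportion such that all $c_y$ stay within distance $1$ of a single geodesic on $[0,\ell]$. The thinned sequence is still rich.

We alternately choose a member $Y^k$ of the current rich sequence, with a large radius $r_k\ge4r_{k-1}$, and thin out the remaining members with $\ell=2r_k$. In this way $\#Y^k\ge e^{(h-\varepsilon)r_k}$, and there is a geodesic $c^k$ such that $\rho(c_y(t),c^k(t))\le1$ for $t\le2r_k$ and $y\in Y^l$, $l>k$.

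Remove from $Y^k$ all points within distance $2\varepsilon r_k$ of $c^k$. They lie in $B(c^k(r_k),4\varepsilon r_k+1)$, so there are at most $e^{C_0(2+4\varepsilon r_k)}$ of them. Let $Z_k$ be a maximal $M\varepsilon r_k$-separated subset of the rest. By Proposition \ref{Local}(a), this reduces the number of points by a factor of at most $e^{C_0(1+M\varepsilon r_k)}$. So (S1) holds if $\varepsilon$ is small and $r_1$ is large. Also (ii) holds if $M\varepsilon\le1/2$.

Let $\Sigma$ be the union of the sets $c_z([0,(1-\varepsilon)r_k])$ over all $k$ and $z\in Z_k$. Consider $z\in Z_k$. The pieces with index at most $k$ lie in $B(x_0,(1-\varepsilon)r_k)$. Those with larger index have distance at least $2\varepsilon r_k-1$ from $z$ for $t\le2r_k$, and at least $r_k-1$ for $t>2r_k$. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lower}]
Apply Lemma \ref{Skeleton} with $M=2C_0+2$ and some $\varepsilon\le1/2$. Put
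$$
\beta=1+h,\qquad C_1=C_0(\beta+1),\qquad\kappa=2C_0+(4C_1+10g)/\varepsilon ,
$$
so that $\kappa\ge\beta$. Let $\Omega$ be the open $1$-neighborhood of $\Sigma$, and define
$$
V_0=1+\beta^2\ \mbox{ on }\Omega,\qquad V_0=1+\kappa^2\ \mbox{ on }X\setminus\Omega .
$$
We claim that, after finitely many $Z_k$ are discarded, the remaining ones form a $g$-star for $K=H_0+V_0$. Theorem \ref{Abstract} then gives the result with $V=V_0-U$ plus a constant.

Let $|\lambda|\le1$, $z\in Z_k$ and $w\in Z_l$, where $l\ge k$, $w\ne z$ and $k$ is large. Constants $c,C$ may depend on $\kappa$, but not on $\lambda,k,l,z,w$. We drop the index $\lambda$.

\emph{The lower bound in} (S2). The function $G\one_{x_0}$ solves the homogeneous equation outside $B_{x_0}$. It dominates $(H_0+2+\kappa^2)^{-1}\one_{x_0}$, so it is at least $c$ on the sphere $|x|=3$. We follow the geodesic in (i) from this sphere to $z$. Up to length $(1-\varepsilon)r_k$ we apply Proposition \ref{Local}(b) with $\beta$ in place of $\kappa$, and on the remaining piece with $\kappa$. Using also $m(B_z)\ge ce^{-C_0r_k}$, we obtain
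\begin{equation}\label{below}
T(x_0,z)\ge c\,e^{-(C_1+C_0\kappa\varepsilon)r_k}.
\end{equation}

\emph{The upper bound in} (S2). Let $G^\kappa=(H_0+1+\kappa^2-\lambda)^{-1}$. For any $y\in X$ the resolvent identity reads
\begin{equation}\label{resolvent}
T(z,y)=(G^\kappa\one_z\mid\one_y)+(\kappa^2-\beta^2)\int_\Omega(G^\kappa\one_z)(G\one_y)\,dm .
\end{equation}
By Proposition \ref{Agmon}(a), $\|G^\kappa\one_z\|_A\le Ce^{-\kappa\rho(z,A)/2}$ for every Borel set $A$. Taking $y=x_0$ and using (i) and $\|G\|\le1$, we get
$$
T(x_0,z)\le Ce^{-\kappa\varepsilon r_k/2}\le Ce^{-5gr_k}.
$$

\emph{Property} (S3). Take $y=w$ in \eqref{resolvent}. By (ii), the first term is at most $Ce^{-\kappa M\varepsilon r_l/2}$. Since $\kappa M\varepsilon/2=C_0\kappa\varepsilon+\kappa\varepsilon$ and $\kappa\varepsilon\ge C_1+5g$, inequality \eqref{below} for $w$ bounds this by $Ce^{-5gr_l}T(x_0,w)$.

For the second term let $Y$ be a maximal $1$-separated subset of $\Sigma$. The balls $B(y,2)$, $y\in Y$, cover $\Omega$. By (i), the positive function $G\one_w$ solves the homogeneous equation on the $3$-neighborhood of $\Sigma$. Each $y\in Y$ is joined to $x_0$ by a geodesic inside $\Sigma$. Along it, Proposition \ref{Local}(b) applies with $\beta$ in place of $\kappa$. Together with Proposition \ref{Local}(a) this gives
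$$
\|G\one_w\|_{B(y,2)}\le Ce^{C_1|y|}\,T(x_0,w).
$$
The point is that $C_1$ does not depend on $\kappa$. By (i) we have $\rho(y,z)\ge\varepsilon r_k$, and hence $|y|\le2\rho(y,z)/\varepsilon$. So the second term is at most
$$
C\,T(x_0,w)\sum_{y\in Y}e^{C_1|y|-\kappa\rho(y,z)/2}
\le C\,T(x_0,w)\sum_{j\ge\varepsilon r_k-1}e^{(C_0+2C_1/\varepsilon-\kappa/2)j}.
$$
By the choice of $\kappa$, this is at most $Ce^{-5gr_k}T(x_0,w)$.

For large $k$ we have $Ce^{-5gr_k}\le\delta_k$, and the claim follows.
\end{proof}

Combining the two bounds we arrive at the announced characterization.

\begin{coro}\label{Main}
For $\alpha\ge0$ the following assertions are equivalent.
\begin{itemize}
\item[(i)] $\alpha\ge h/2$.
\item[(ii)] For every bounded $V$, spectrally almost every $\lambda$ admits a generalized eigenfunction $u$ of $H_0+V$ with $\gr(u)\le\alpha$.
\item[(iii)] For every bounded $V$, each point of $\sigma(H_0+V)$ is a limit of energies that admit such an eigenfunction.
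\end{itemize}
In particular, the identity
$$
\sigma(H_0+V)=\overline{\{\lambda:\ (H_0+V)u=\lambda u\mbox{ for some subexponentially bounded }u\ne0\}}
$$
holds for all bounded $V$ if and only if $h=0$.
\end{coro}

\begin{proof}
Theorem \ref{Upper} shows that (i) implies (ii), and (ii) clearly implies (iii). If $\alpha<h/2$, then Theorem \ref{Lower} with $\alpha<g<h/2$ contradicts (iii). For the last statement take $\alpha=0$ and use Sch'nol's theorem.
\end{proof}

\begin{remark}
If the measures of unit balls lie between two positive constants, then $h$ is the exponential growth rate of $m(B(x_0,r))$. In that case the volume hypothesis of \cite{BLS} is necessary as well as sufficient. In general, volume is the wrong quantity. The line with the weight $e^x$ has exponential volume growth and $h=0$. A regular metric tree with a rapidly decreasing exponential weight has finite volume and $h>0$.
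\end{remark}

\section{Application: Quantum Graphs, Manifolds and Periodic Operators}\label{Applications}

Assumptions \ref{A0} and \ref{A1} hold on connected complete Riemannian manifolds with Ricci curvature bounded below \cite{SaloffCoste}. They also hold for the Kirchhoff form on a connected metric graph with bounded degrees and with edge lengths between two positive constants. Indeed, small balls in such a graph consist of a bounded number of intervals with a common endpoint. Corollary \ref{Main} thus describes the exact range of the converse to Kuchment's theorem \cite{Kuchment} in this class.

\begin{coro}
On such a metric graph, the spectrum of $H_0+V$ is characterized by subexponentially bounded generalized eigenfunctions for all bounded $V$ if and only if the number of vertices in $B(x_0,r)$ grows subexponentially.
\end{coro}

\subsection*{Small potentials on hyperbolic space}
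In negative curvature the large barrier in the proof of Theorem \ref{Lower} is not needed.

\begin{theorem}
Let $n\ge2$ and $\varepsilon>0$. On $\HH^n$ there are a potential with $-\varepsilon\le V\le0$ and an open interval meeting $\sigma(-\Delta+V)$ in which no energy admits a subexponentially bounded generalized eigenfunction.
\end{theorem}

\begin{proof}
We work with curvature $-\tau^2$, $\tau\ge1$, and $K=-\Delta-(n-1)^2\tau^2/4+2\ge2$. So $\beta=1$. Consider the radial test function $(\sinh\tau r)^{-(n-1)/2}\theta(r)$ with a fixed $\theta\in C_c^\infty(\frac12,1)$. It shows that $\mu\le C_n$, independently of $\tau$. The known asymptotics of the Green function give
$$
T_\lambda(z,w)\asymp e^{-\varsigma\rho(z,w)},\qquad\varsigma=(n-1)\tau/2+\sqrt{2-\lambda},
$$
uniformly for $\rho(z,w)\ge4$ and $|\lambda|\le1$.

In the unit tangent sphere at $x_0$ choose open caps, each at positive distance from the union of the later ones. Put $g=(n-1)\tau/25$ and $\vartheta_k=e^{-\tau r_k/10}$. If $r_k$ is large, the $k$-th cap has distance at least $\vartheta_k$ from the later ones and contains at least $e^{2gr_k}$ directions that are $\vartheta_k$-separated. Let $Z_k$ consist of the points at distance $r_k$ in these directions. The hyperbolic law of cosines gives
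$$
\rho(z,w)\ge r_l+\tfrac45r_k-C\qquad(z\in Z_k,\ w\in Z_l,\ l\ge k,\ w\ne z).
$$
Since $\frac45\varsigma\ge10g$, we obtain a $g$-star if $r_1$ is large. Theorem \ref{Abstract} provides $U$ with $0\le U\le1+C_n$. Rescaling to curvature $-1$ turns $-U$ into $V=-U/\tau^2$, and it remains to take $\tau$ large.
\end{proof}

\subsection*{Periodic operators}
The potentials constructed so far have no symmetry. For periodic operators both extremes occur. We start with Sol, that is, $\RR^3$ with the metric $e^{2z}dx^2+e^{-2z}dy^2+dz^2$. It is homogeneous and covers closed manifolds. The separation of variables used below is well known \cite{BDV}.

\begin{theorem}
The Laplacian of {\rm Sol} has spectrum $[0,\infty)$, but every generalized eigenfunction, at any real energy, satisfies $\gr(u)\ge1/8$.
\end{theorem}

\begin{proof}
The Fourier transform in $p=(x,y)$ turns $-\Delta$ into the family
$$
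L_\xi=-\partial_z^2+\xi_1^2e^{-2z}+\xi_2^2e^{2z}.
$$
For $\xi_1\xi_2\ne0$ this is a translate of $-\partial_z^2+2|\xi_1\xi_2|\cosh2z$. Its spectrum is discrete, and its eigenvalues are continuous and strictly increasing in $|\xi_1\xi_2|$. The lowest one ranges over $(0,\infty)$, which gives the first claim. Moreover, for fixed $\lambda$, the set $A$ of those $\xi$ off the axes with $\lambda\in\sigma(L_\xi)$ is a union of hyperbolas, locally finite off the axes.

Let $-\Delta u=\lambda u$ and $u\in L^2_\alpha$ with $\alpha<1/8$. Moving in $x$ at height $-\log(1+|x|)$ and in $y$ at height $\log(1+|y|)$, we see that the distance of $(x,y,z)$ from the origin is at most
$$
|z|+2\log(1+|x|)+2\log(1+|y|)+2 .
$$
Fix $\theta\in C_c^\infty(\RR)$ and let $u_\theta(p)=\int u(p,z)\theta(z)\,dz$. Then $(1+|p|)^{-4\alpha}u_\theta\in L^2(\RR^2)$, so $\hat u_\theta\in H^{-s}(\RR^2)$ with $s=4\alpha<1/2$.

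Let $\phi\in C_c^\infty(\RR^2)$ be supported away from $A$ and the axes. Define $v$ by $\hat v(\xi,\cdot)=\phi(\xi)(L_\xi-\lambda)^{-1}\theta$. The potential in $L_\xi$ is at least $c\cosh2z$ on $\supp\phi$. Hence $\hat v$ and all its derivatives decay faster than any exponential in $z$. So $v$ and its derivatives decay faster than any exponential of the distance, and we may integrate by parts:
$$
0=(u\mid(-\Delta-\lambda)v)=(u_\theta\mid\check\phi).
$$
Thus $\hat u_\theta$ is supported in $A$ and the axes. For $s<1/2$, a test function cut off to the $t$-neighborhood of finitely many smooth curves has $H^s$-norm $O(t^{1/2-s})$. It follows that $\hat u_\theta$ vanishes first off the axes and then everywhere. As $\theta$ was arbitrary, $u=0$.
\end{proof}

A finitely generated group $\Pi$ has \emph{rapid decay} if there is a polynomial $P$ such that $\|c*b\|_2\le P(r)\|c\|_2\|b\|_2$ whenever $c$ is supported in the word ball of radius $r$. All hyperbolic groups have this property \cite{Jolissaint,Harpe}. The next result uses the idea behind the estimates for tempered matrix coefficients in \cite{CHH}.

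\begin{theorem}
Let a group $\Pi$ with rapid decay act freely, properly and cocompactly on $X$, preserving $m$ and $\ee$. Let $V$ be bounded and invariant, and $H=H_0+V$. Then $\lambda\in\sigma(H)$ if and only if there is a generalized eigenfunction $u$ at $\lambda$ for which $\|u\|_{B(x_0,r)}$ grows at most polynomially.
\end{theorem}

\begin{proof}
One direction is Sch'nol's theorem. For the other let $F$ be a relatively compact Borel fundamental domain, and write $(sf)(x)=f(s^{-1}x)$. For $a\in\ell^2(\Pi)$ and $f\in L^2(X)$ put $a*f=\sum_sa(s)\,sf$. For $x\in F$ we have $(a*f)(sx)=(a*b_x)(s)$, where $b_x(s)=f(sx)$. By rapid decay and duality, the $\ell^2$-norm of $a*b_x$ on the word ball of radius $r$ is at most $P(r)\|a\|_2\|b_x\|_2$. We square, integrate over $F$, and use that $\Pi$ is quasi-isometric to $X$. This gives a polynomial $\tilde P$ with
\begin{equation}\label{rd}
\|a*f\|_{B(x_0,r)}\le\tilde P(r)\|a\|_2\|f\| .
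\end{equation}

Let $\lambda\in\sigma(H)$, and choose unit vectors $f_j$ with $\|(H-\lambda)f_j\|\to0$. Partition $F$ into finitely many Borel sets $F_i\subset B(y_i,\varepsilon)$ with $\varepsilon$-separated centers. Let $Q$ be the orthogonal projection of $L^2(F)$ onto the functions that are constant on each $F_i$. By Assumption \ref{A1},
$$
\sum_{s\in\Pi}\|(1-Q)\chi_F\,sf_j\|^2\le C\varepsilon^2\ee(f_j)\le\tfrac12
$$
for a suitable fixed $\varepsilon$, whereas $\sum_s\|sf_j\|_F^2=1$. As $Q$ has finite rank, we can pass to a subsequence and find a unit vector $\varphi\in L^2(F)$ such that $a_j(s)=(\varphi\mid sf_j)$ satisfies $c\le\|a_j\|_2\le1$ with $c>0$.

The functions $u_j=a_j*f_j$ solve $(H-\lambda)u_j=a_j*(H-\lambda)f_j$. By \eqref{rd}, the right hand sides tend to zero in $L^2_{\rm loc}$, and a subsequence of $(u_j)$ has a weak limit $u$ in $L^2_{\rm loc}$ with $\|u\|_{B(x_0,r)}\le\tilde P(r)$. This limit solves $Hu=\lambda u$. It is nonzero because $(u_j\mid\varphi)=\|a_j\|_2^2\ge c^2$.
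\end{proof}

\begin{appendix}
\section{Harnack chains and weighted estimates}

Under Assumptions \ref{A0} and \ref{A1}, the scale invariant parabolic Harnack inequality for $\partial_t+H_0$ holds uniformly on small balls. Local solutions of the heat equation are continuous, and the heat kernel is strictly positive with $p_t(x,x)\le C/m(B(x,\sqrt t))$ for $t\le1$. For these facts see \cite{Sturm96}.

\begin{proof}[Proof of Proposition \ref{Local}]
(a) By doubling, each unit ball is covered by a bounded number of balls of radius $1/4$, and unit balls with centers at distance at most $1$ have comparable measures. Since $X$ is geodesic, enlarging the radius of a ball by $3/4$ multiplies its covering number by at most a constant. Both estimates follow by induction.

(b) Let $D$ be an open ball of radius $r=1/(2\kappa)$ centered on the path, and let $H_D$ be the generator with Dirichlet conditions on $D$. The function
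$$
w(t)=u+\int_0^te^{-sH_D}(Vu)\,ds
$$
solves the heat equation in $D$ with parabolic boundary values $u$. The functions $e^{-3\kappa^2t}u$ and $e^{3\kappa^2t}u$ are a subsolution and a supersolution, respectively. By the maximum principle, $w$ lies between them. So $u$ is a locally uniform limit of the continuous functions $w(t)$ as $t\to0$. Moreover, the parabolic Harnack inequality for $w$ on $(0,r^2)\times D$ gives $\sup u\le C\inf u$ on the concentric ball of radius $r/2$, with $C$ independent of $\kappa$. Now chain $O(\kappa(1+\ell))$ such balls along the path.

(c) The kernel of $e^{-t(H_0+V)}$ lies between $e^{-t\|V\|_\infty}p_t$ and $e^{t\|V\|_\infty}p_t$. In particular it is positive. Also $\int_{B(x,1)}p_1(y,y)\,dm(y)\le C$, which gives the Hilbert--Schmidt bound. Finally, $\chi_Ae^{-t(H_0+V)}$ is compact for compact $A$ and all $t>0$. Integration in $t$ gives the relative compactness.
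\end{proof}

\begin{proof}[Proof of Proposition \ref{Agmon}]
We follow Agmon's method \cite{Agmon}. Let $\phi=\pm\alpha\min\{\rho_{A'},j\}$ and $u=K^{-1}f$ with $f\in L^2(X)$. The Leibniz rule gives
$$
(f\mid e^{2\phi}u)=\ee_V(e^\phi u)-\int u^2e^{2\phi}d\Gamma(\phi)\ge(\beta^2-\alpha^2)\|e^\phi u\|^2 .
$$
So $\|e^\phi u\|\le(\beta^2-\alpha^2)^{-1}\|e^\phi f\|$. Letting $j\to\infty$ with the plus sign proves (a). The minus sign with $A'=\{x_0\}$ shows that $K^{-1}$ is bounded on $L^2_\alpha$. By approximation, $K^{-1}f$ is a solution for all $f\in L^2_\alpha$.

If $u\in L^2_\alpha$ solves $Ku=0$, apply \eqref{cacc} with $\eta=e^{-\alpha|x|}(1-|x|/j)_+$ and let $j\to\infty$. This gives $\beta^2\|u\|_{L^2_\alpha}^2\le\alpha^2\|u\|_{L^2_\alpha}^2$, so $u=0$.
\end{proof}
\end{appendix}

\begin{thebibliography}{99}

\bibitem{Agmon} S.~Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

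\bibitem{Beckus} S.~Beckus, The butterflies' effects, arXiv:2605.27150.

\bibitem{BP} S.~Beckus and Y.~Pinchover, Shnol-type theorem for the Agmon ground state, \emph{J. Spectr. Theory} 10 (2020), 355--377.

\bibitem{Berezanskii} Yu.~M.~Berezanskii, \emph{Expansions in eigenfunctions of selfadjoint operators}, American Mathematical Society, 1968.

\bibitem{BJ} M.~Bixon and J.~Jortner, Intramolecular radiationless transitions, \emph{J. Chem. Phys.} 48 (1968), 715--726.

\bibitem{BDV} A.~V.~Bolsinov, H.~R.~Dullin and A.~P.~Veselov, Spectra of Sol-manifolds: arithmetic and quantum monodromy, \emph{Comm. Math. Phys.} 264 (2006), 583--611.

\bibitem{BLS} A.~Boutet de Monvel, D.~Lenz and P.~Stollmann, Sch'nol's theorem for strongly local forms, \emph{Israel J. Math.} 173 (2009), 189--211.

\bibitem{BS} A.~Boutet de Monvel and P.~Stollmann, Eigenfunction expansions for generators of Dirichlet forms, \emph{J. Reine Angew. Math.} 561 (2003), 131--144.

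\bibitem{CHH} M.~Cowling, U.~Haagerup and R.~Howe, Almost $L^2$ matrix coefficients, \emph{J. Reine Angew. Math.} 387 (1988), 97--110.

\bibitem{FLW} R.~L.~Frank, D.~Lenz and D.~Wingert, Intrinsic metrics for non-local symmetric Dirichlet forms and applications to spectral theory, \emph{J. Funct. Anal.} 266 (2014), 4765--4808.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet forms and symmetric Markov processes}, de Gruyter, 1994.

\bibitem{Harpe} P.~de la Harpe, Groupes hyperboliques, alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint, \emph{C. R. Acad. Sci. Paris S\'er. I} 307 (1988), 771--774.

\bibitem{HS} B.~Helffer and J.~Sj\"ostrand, Multiple wells in the semi-classical limit I, \emph{Comm. Partial Differential Equations} 9 (1984), 337--408.

\bibitem{Jolissaint} P.~Jolissaint, Rapidly decreasing functions in reduced $C^*$-algebras of groups, \emph{Trans. Amer. Math. Soc.} 317 (1990), 167--196.

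\bibitem{JMS} G.~Jona-Lasinio, F.~Martinelli and E.~Scoppola, Multiple tunnelings in $d$ dimensions: a quantum particle in a hierarchical potential, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 42 (1985), 73--108.

\bibitem{KL} A.~Kiselev and Y.~Last, Solutions, spectrum, and dynamics for Schr\"odinger operators on infinite domains, \emph{Duke Math. J.} 102 (2000), 125--150.

\bibitem{Kuchment} P.~Kuchment, Quantum graphs II. Some spectral properties of quantum and combinatorial graphs, \emph{J. Phys. A} 38 (2005), 4887--4900.

\bibitem{LSS} D.~Lenz, C.~Schubert and P.~Stollmann, Eigenfunction expansions for Schr\"odinger operators on metric graphs, \emph{Integral Equations Operator Theory} 62 (2008), 541--553.

\bibitem{LT} D.~Lenz and A.~Teplyaev, Expansion in generalized eigenfunctions for Laplacians on graphs and metric measure spaces, \emph{Trans. Amer. Math. Soc.} 368 (2016), 4933--4956.

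\bibitem{SaloffCoste} L.~Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, Cambridge University Press, 2002.

\bibitem{Schnol} \`E.~\`E.~Sch'nol, On the behavior of the eigenfunctions of Schr\"odinger's equation, \emph{Mat. Sb.} 42 (1957), 273--286.

\bibitem{Simon81} B.~Simon, Spectrum and continuum eigenfunctions of Schr\"odinger operators, \emph{J. Funct. Anal.} 42 (1981), 347--355.

\bibitem{Simon82} B.~Simon, Schr\"odinger semigroups, \emph{Bull. Amer. Math. Soc.} 7 (1982), 447--526.

\bibitem{Sturm95} K.-T.~Sturm, On the geometry defined by Dirichlet forms, in: \emph{Seminar on Stochastic Analysis, Random Fields and Applications (Ascona, 1993)}, Birkh\"auser, 1995, 231--242.

\bibitem{Sturm96} K.-T.~Sturm, Analysis on local Dirichlet spaces III. The parabolic Harnack inequality, \emph{J. Math. Pures Appl.} 75 (1996), 273--297.

\end{thebibliography}
\end{document}
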